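\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\DeclareMathOperator{\Iso}{Iso}

\begin{document}
\title[The isometry group of the Urysohn space]
{Intersections of balls in the isometry group of the Urysohn space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Melleray's theorem that the isometry group of the
Urysohn space, with the topology of pointwise convergence, is homeomorphic to
$\ell_2(\N)$. A back-and-forth argument on finite sets shows that, for an
explicit complete metric on this group, finitely many closed balls have a
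common point whenever the triangle inequality allows it. This makes the group
an absolute retract. The same proof applies to stabilizers of finite sets.
\end{abstract}
\maketitle

\section{Introduction.}

Urysohn's universal metric space $\U$ dates from the 1920s (\cite{Ury}), but
its topological type was found much later, when Uspenskij (\cite{Usp}) showed
that it is homeomorphic to the separable Hilbert space. Melleray (\cite{Mel})
then did the same for its isometry group.

\begin{thm*}[Melleray]
With the topology of pointwise convergence, $\Iso(\U)$ is homeomorphic to
$\ell_2(\N)$.
\end{thm*}

By a general theorem of Dobrowolski and Toru\'nczyk on Polish groups, the
problem is to show that $\Iso(\U)$ is an absolute retract. In \cite{Mel} this
is deduced from a criterion on bases of homotopically trivial sets. The
required homotopies come from a back-and-forth construction with parameters,
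each step of which is itself an infinite induction. That construction uses the
compact injectivity of $\U$ and an auxiliary space of $n$-point metric
extensions.

Our proof needs none of these tools. We only ever construct one isometry at a
time, out of finite partial isometries, and what we obtain in this way is the
following.

\begin{thm*}
The topology of $\Iso(\U)$ is induced by a complete metric $D$ with this
property: if $g_1,\ldots,g_n\in\Iso(\U)$ and $r_1,\ldots,r_n\ge0$ satisfy
$D(g_i,g_j)\le r_i+r_j$ for all $i,j$, then some $g\in\Iso(\U)$ satisfies
$D(g,g_i)\le r_i$ for all $i$.
\end{thm*}

This property is the finite version of the hyperconvexity of Aronszajn and
Panitchpakdi (\cite{AP}). Niemiec (\cite[Theorem 2.6]{Nie}) proved that a
complete metric space which has it is an absolute retract, and combined this
with the Dobrowolski--Toru\'nczyk theorem to reprove Uspenskij's result on
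$\U$. We follow his scheme; the new point is that it can be applied to the
group. (A related fact, that the group of bounded isometries of $\U$ is
path-connected for the uniform topology, is proved in \cite{Mel2}.) Since
Niemiec's proof also goes through homotopically trivial bases, we include a
direct proof of the case we need, based on Tietze's theorem. The only deep
result we quote is thus Theorem \ref{DT} below, on which \cite{Mel} relies in
the same way.

In the last section we observe that the argument covers pointwise stabilizers
of finite sets, as well as the Urysohn space of diameter $1$.

\section{Notations and definitions.}

A \emph{Kat\v{e}tov map} on a metric space $(M,\rho)$ is a function
$f\colon M\to\R$ such that
$$|f(y)-f(y')|\le\rho(y,y')\le f(y)+f(y')\qquad (y,y'\in M).$$
The Urysohn space $(\U,d)$ is the nonempty complete separable metric space
with the \emph{extension property}: for each Kat\v{e}tov map $f$ on a finite
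set $A\subset\U$ there is $z\in\U$ with $d(z,a)=f(a)$ for all $a\in A$.

A \emph{finite partial isometry} is a distance-preserving map
$p\colon A\to\U$, where $A\subset\U$ is finite and possibly empty. The space
$\U$ is \emph{ultrahomogeneous}: each such $p$ extends to an element of
$\Iso(\U)$, the group of surjective isometries of $\U$. This group is Polish
for the topology of pointwise convergence. We write $\Iso(\U|A)$ for the
closed subgroup of those isometries which fix every point of $A$.

\begin{defn}
A nonempty finite family of pairs $(c,r)\in M\times[0,\infty)$ is
\emph{linked} if $\rho(c,c')\le r+r'$ for any two of its members $(c,r)$,
$(c',r')$. We say that $M$ is \emph{finitely hyperconvex} if, for every linked
family, there is $z\in M$ such that $\rho(z,c)\le r$ for all $(c,r)$ in the
family.
\end{defn}

We call $c$ and $r$ the center and the radius of the pair $(c,r)$. The
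\emph{envelope} of a linked family is the function
$$f(y)=\min_{(c,r)}\bigl(r+\rho(c,y)\bigr).$$
It is a Kat\v{e}tov map. Indeed it is $1$-Lipschitz, and if the minima at $y$
and $y'$ are attained by $(c,r)$ and $(c',r')$, then
$$\rho(y,y')\le\rho(y,c)+r+r'+\rho(c',y')=f(y)+f(y').$$

Finally, a nonempty metrizable space $M$ is an \emph{absolute retract} (AR) if
every continuous map from a closed subset of a metric space $X$ into $M$
extends continuously to $X$.

\section{A lemma about partial isometries.}

For a finite partial isometry $p\colon A\to\U$ and $g\in\Iso(\U)$, put
$$\delta(p,g)=\max_{a\in A}d(p(a),g(a)),$$
with $\delta(p,g)=0$ if $A$ is empty. Since
$d(a,g^{-1}(p(a)))=d(g(a),p(a))$, we have
\begin{equation}\label{sym}
\delta(p^{-1},g^{-1})=\delta(p,g).
\end{equation}
The lemma below adds a point to the domain of $p$ while keeping $p$ close to
several isometries at once.

\begin{lem}\label{step}
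Let $g_1,\ldots,g_n\in\Iso(\U)$, $s_1,\ldots,s_n\ge0$ and $x\in\U$, and let
$p\colon A\to\U$ be a finite partial isometry. Suppose that, for all $i,j$,
$$\delta(p,g_i)\le s_i\quad\text{and}\quad d(g_i(x),g_j(x))\le s_i+s_j .$$
Then $p$ extends to a partial isometry $q\colon A\cup\{x\}\to\U$ such that
$\delta(q,g_i)\le s_i$ for all $i$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{step}]
For $a\in A$ we have $d(x,a)=d(g_i(x),g_i(a))$, and so
\begin{equation}\label{key}
|d(g_i(x),p(a))-d(x,a)|\le d(p(a),g_i(a))\le s_i .
\end{equation}
Consider the family of pairs
$$\bigl(p(a),d(x,a)\bigr)\quad(a\in A),\qquad
  \bigl(g_i(x),s_i\bigr)\quad(1\le i\le n).$$
It is linked: use the triangle inequality for two pairs of the first kind, the
hypothesis for two of the second kind, and \eqref{key} for one of each.

Its envelope $f$ satisfies $f(g_i(x))\le s_i$ and $f(p(a))\le d(x,a)$. The
latter is an equality, because for all $b\in A$ and all $i$
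$$d(x,b)+d(p(b),p(a))\ge d(x,a),\qquad s_i+d(g_i(x),p(a))\ge d(x,a),$$
by the triangle inequality and by \eqref{key} respectively. Apply the
extension property to the restriction of $f$ to the set of centers. This gives
$z\in\U$ with $d(z,p(a))=d(x,a)$ for all $a\in A$ and $d(z,g_i(x))\le s_i$ for
all $i$. Set $q(x)=z$; note that $z=p(x)$ if $x$ was already in $A$.
\end{proof}

\section{Topology of $\Iso(\U)$.}

We first state the result from infinite-dimensional topology that we use.

\begin{thm}[Dobrowolski--Toru\'nczyk]\label{DT}
A Polish group which is an AR and is not locally compact is homeomorphic to
$\ell_2(\N)$.
\end{thm}

More precisely, such a group is an $\ell_2$-manifold by \cite{DT}. It is
contractible, being an AR, and a contractible $\ell_2$-manifold is
homeomorphic to $\ell_2(\N)$ (\cite{Hen}).

We shall define the metric $D$, show that it is finitely hyperconvex, and then
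deduce that $\Iso(\U)$ is an AR.

Fix a dense sequence $(x_k)_{k\ge1}$ in $\U$ such that
$d(x_1,x_k)\le\sqrt k$ for all $k$. Any dense sequence can be made to satisfy
this by inserting enough repetitions of its first term. For
$g,h\in\Iso(\U)$, let
\begin{gather*}
d_k(g,h)=\max\bigl\{d(g(x_k),h(x_k)),\ d(g^{-1}(x_k),h^{-1}(x_k))\bigr\},\\
D(g,h)=\sup_{k\ge1}\frac{d_k(g,h)}{k}.
\end{gather*}

\begin{lem}\label{metric}
$D$ is a complete metric which induces the topology of $\Iso(\U)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{metric}]
The triangle inequality gives $d_k\le d_1+2\sqrt k$. Hence, for all
$k,N\ge1$,
$$\frac{d_k}{k}\le D\le\max_{j\le N}d_j+\frac2{\sqrt N}.$$
So $D$ is finite, and it is a metric because $(x_k)$ is dense. These bounds
also show that $D(g_n,g)\to0$ if and only if $g_n\to g$ and
$g_n^{-1}\to g^{-1}$ at each $x_k$. By density and the continuity of
inversion, this just says that $g_n\to g$ in $\Iso(\U)$.

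If $(g_n)$ is $D$-Cauchy, then $(g_n)$ and $(g_n^{-1})$ converge at each
$x_k$, hence everywhere, to distance-preserving maps $g$ and $h$. For every
$x$ we have $d(g_n(h(x)),x)=d(h(x),g_n^{-1}(x))\to0$, so $g(h(x))=x$. Thus $g$
is onto, and $g_n\to g$ in $\Iso(\U)$.
\end{proof}

The next proposition is the heart of the proof. With Lemma \ref{metric}, it
gives the second theorem of the introduction.

\begin{prop}\label{balls}
The space $(\Iso(\U),D)$ is finitely hyperconvex.
\end{prop}

\begin{proof}[Proof of Proposition \ref{balls}]
Let $(g_i,r_i)_{i\le n}$ be a linked family, so that
\begin{equation}\label{linked}
d_k(g_i,g_j)\le kr_i+kr_j\qquad\text{for all }i,j,k.
\end{equation}
Starting from the empty map $p_0$, we build finite partial isometries
$p_0\subseteq p_1\subseteq\cdots$ such that $\delta(p_k,g_i)\le kr_i$ for all
$i$ and, when $k\ge1$, the point $x_k$ lies in both the domain and the range
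of $p_k$.

Suppose that $p_{k-1}$ is built, and put $s_i=kr_i$. Then
$\delta(p_{k-1},g_i)\le s_i$. By \eqref{linked}, Lemma \ref{step} extends
$p_{k-1}$ to a map $q$ which is defined at $x_k$ and satisfies
$\delta(q,g_i)\le s_i$. By \eqref{sym} and \eqref{linked}, the lemma also
applies to $q^{-1}$ and $g_1^{-1},\ldots,g_n^{-1}$. It extends $q^{-1}$ to a
map $q'$ which is defined at $x_k$ and satisfies
$\delta(q',g_i^{-1})\le s_i$. By \eqref{sym} again, we may take
$p_k=(q')^{-1}$.

The union of the $p_k$ is an isometry between two dense subsets of $\U$, so it
extends to some $g\in\Iso(\U)$. For all $i$ and $k$,
$$d_k(g,g_i)\le\max\{\delta(p_k,g_i),\delta(p_k^{-1},g_i^{-1})\}\le kr_i ,$$
which means that $D(g,g_i)\le r_i$.
\end{proof}

We turn to the special case of Niemiec's theorem that we need. In the next two
statements, $(M,\rho)$ is a nonempty, complete, separable, finitely
hyperconvex metric space, and $(m_k)_{k\ge1}$ is a dense sequence in $M$.

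Let $H$ be the set of envelopes of linked families in $M$, with the distance
$\|h-h'\|=\sup_M|h-h'|$. This is finite, since each envelope differs from
$\rho(m_1,\cdot)$ by a bounded function. The space $H$ is separable: any
envelope can be approximated by moving the centers to nearby points $m_k$ and
slightly increasing the radii to rational values.

The following lemma is proved by the classical point-by-point extension
argument for hyperconvex spaces; compare \cite{AP}, \cite{Sin} and, for
finitely hyperconvex spaces, \cite{Kub}.

\begin{lem}\label{select}
There is a $1$-Lipschitz map $\sigma\colon H\to M$ such that
$\rho(\sigma(h),y)\le h(y)$ for all $h\in H$ and $y\in M$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{select}]
Let $(h_n)$ be dense in $H$. We choose $z_n\in M$ inductively so that
$\rho(z_n,\cdot)\le h_n$ and $\rho(z_n,z_j)\le\|h_n-h_j\|$ for $j<n$. Take a
linked family with envelope $h_n$, and add to it the pairs
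$(z_j,\|h_n-h_j\|)$ for $j<n$. The enlarged family is linked, because for
$i,j<n$ and each original pair $(c,r)$ we have
\begin{gather*}
\rho(z_i,z_j)\le\|h_i-h_j\|\le\|h_n-h_i\|+\|h_n-h_j\|,\\
\rho(z_j,c)\le h_j(c)\le h_n(c)+\|h_n-h_j\|\le r+\|h_n-h_j\|.
\end{gather*}
Finite hyperconvexity gives a point $z_n$ in all the corresponding closed
balls, and this point is as required. Since $M$ is complete, $h_n\mapsto z_n$
extends to a $1$-Lipschitz map $\sigma$ on $H$. The inequality
$\rho(\sigma(h),y)\le h(y)$ passes to the limit.
\end{proof}

\begin{prop}[Niemiec]\label{AR}
The space $M$ is an AR.
\end{prop}

\begin{proof}[Proof of Proposition \ref{AR}]
Let $F$ be a closed subset of a metric space $X$, and let
$\varphi\colon F\to M$ be continuous. We may assume that $F$ is nonempty; let
$e(t)$ be the distance from $t\in X$ to $F$. By Tietze's theorem,
$\rho(\varphi(\cdot),m_k)$ extends to a continuous function
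$v_k\colon X\to[0,\infty)$. Let $u_k$ be the maximum of $v_k$ and the
functions $\rho(m_k,m_l)-v_l$, $l<k$. Then $u_k$ is continuous and
nonnegative, it agrees with $v_k$ on $F$ by the triangle inequality, and
\begin{equation}\label{radii}
u_k+u_l\ge\rho(m_k,m_l)\qquad\text{for all }k,l.
\end{equation}
For $t\in X\setminus F$ and $y\in M$, set
$$h_t(y)=\inf_{k\ge1}\bigl(u_k(t)+k\,e(t)+\rho(m_k,y)\bigr).$$
By \eqref{radii}, $u_k(t)+\rho(m_k,y)\ge\rho(m_1,y)-u_1(t)$. So the $k$-th
term of this infimum minus the first is at least $(k-1)e(t)-2u_1(t)$. On the
open set
$$W_N=\{t\in X\colon Ne(t)>2u_1(t)\}$$
we may therefore discard all terms with $k>N$. On $W_N$, then, $h_t$ is the
envelope of the linked family $(m_k,u_k(t)+ke(t))_{k\le N}$, whose centers are
fixed and whose radii are continuous in $t$. The union of the $W_N$ is
$X\setminus F$, so $t\mapsto h_t$ is a continuous map from $X\setminus F$ to
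$H$.

Extend $\varphi$ by setting $\varphi(t)=\sigma(h_t)$ for $t\notin F$. The
extension is continuous on the open set $X\setminus F$, and it satisfies
$$\rho(\varphi(t),m_k)\le u_k(t)+k\,e(t)\qquad(t\in X,\ k\ge1).$$
Consequently, for $a\in F$ and any $k$,
$$\limsup_{t\to a}\rho(\varphi(t),\varphi(a))
\le u_k(a)+\rho(m_k,\varphi(a))=2\rho(m_k,\varphi(a)).$$
As $(m_k)$ is dense, $\varphi$ is continuous at $a$ too.
\end{proof}

We can now conclude.

\begin{thm}\label{main}
$\Iso(\U)$ is homeomorphic to $\ell_2(\N)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{metric} and Propositions \ref{balls} and \ref{AR}, the Polish
group $\Iso(\U)$ is an AR. To apply Theorem \ref{DT}, it remains to check that
it is not locally compact.

Every neighborhood of the identity contains $\Iso(\U|B)$ for some nonempty
finite set $B$, so it is enough to see that this closed subgroup is not
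compact. Pick $x\notin B$ and let $\varepsilon=d(x,B)>0$. The extension
property yields successively points $y_1,y_2,\ldots$ with
$$d(y_n,b)=d(x,b)\quad(b\in B),\qquad d(y_n,y_j)=\varepsilon\quad(j<n);$$
these values define a Kat\v{e}tov map at each step because
$\varepsilon\le d(x,b)$ for all $b\in B$. By ultrahomogeneity there are
$g_n\in\Iso(\U|B)$ with $g_n(x)=y_n$, and $(g_n)$ has no convergent
subsequence.
\end{proof}

\section{Stabilizers of finite sets.}

The construction in Proposition \ref{balls} does not have to start from the
empty map, and this gives a little more.

\begin{thm}\label{stab}
For every finite $A\subset\U$, the group $\Iso(\U|A)$ is homeomorphic to
$\ell_2(\N)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{stab}]
If $g_1,\ldots,g_n$ fix $A$ pointwise, then $\delta(\mathrm{id}_A,g_i)=0$ for
all $i$. So we may take $p_0=\mathrm{id}_A$ in the proof of Proposition
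\ref{balls}, and the resulting $g$ lies in $\Iso(\U|A)$. This subgroup is thus
finitely hyperconvex for $D$. Being closed, it is also complete, hence it is
an AR by Proposition \ref{AR}. Each neighborhood of the identity in it
contains a closed noncompact subgroup $\Iso(\U|B)$, with $B\supseteq A$
finite, so Theorem \ref{DT} applies.
\end{proof}

The proofs also work for the Urysohn space of diameter $1$, whose extension
property concerns Kat\v{e}tov maps bounded by $1$. The only change is to
replace the envelope $f$ by $\min(f,1)$ in the proof of Lemma \ref{step}.

\end{document}
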